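# THETA SERIES OF ONE MAXIMAL ORDER

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Eholzer and Skoruppa checked in five cases that the theta series of the left ideals of one maximal quaternion order span a space $M_k(\rho_l)$ of vector valued modular forms, and asked whether this always happens. We prove it for every prime $l$ once $k\gg_\varepsilon l^{3/2+\varepsilon}$, and for $l\le 23$ in all weights. It fails in weight 2 for $l=29$ and infinitely many other primes.

## Contents

1. Introduction
2. Theta series of left ideals and the spanning theorem
3. Reduction to the zeros of quaternionic eigenforms
4. Non-vanishing of eigenforms of large weight
5. The primes of the five special models, and counterexamples
6. Comparison to other results on the basis problem

## 1. Introduction

The closed formulas for conformal characters in [E-S] rest on a theorem found by computer. It says that, for
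$$(l,k)=(5,4),\ (5,10),\ (11,6),\ (17,2),\ (23,10),$$
a certain space $M_k(\rho_l)$ is spanned by theta series of left ideals of one explicit maximal order in the quaternion algebra ramified at $l$ and $\infty$. The case of arbitrary $k$ and primes $l\equiv-1 \bmod 3$ is left there as an open question.

If the order may vary, the Jacquet–Langlands correspondence gives a positive answer. With the order fixed, the question is an analogue of a conjecture of Hecke on forms of weight 2, which holds for only finitely many primes [P1]. It amounts to showing that no quaternionic eigenform vanishes at a prescribed ideal class.

We show that eigenforms have no zeros at all once the weight exceeds an explicit bound, polynomial in $l$. This applies to every maximal order and every cuspidal type at $l$. For conformal characters a large weight is no restriction, since one may multiply by a power of $\eta$. We also settle all weights for the four primes of [E-S], and show that the next prime gives a counterexample.

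The results are stated in §2 and translated into statements about eigenforms in §3. The main argument, which is 5-adic, occupies §4. Small primes and counterexamples are treated in §5. In §6 we discuss earlier work and what remains open.

**Notation.** We write $q=e^{2\pi i\tau}$, and $\eta$ for the Dedekind function. The space of holomorphic modular forms of weight $k$ for a representation $\rho$ of $\mathrm{SL}(2,\mathbb Z)$ is $M_k(\rho)$. Throughout, $l$ is an odd prime, $k\ge2$ and $\nu=k-2$. The quaternion algebra over $\mathbb Q$ ramified at $l$ and $\infty$ is $B$, with reduced norm $\mathrm n$ and trace $\mathrm{tr}$. A hat denotes tensoring with $\hat{\mathbb Z}$.

## 2. Theta series of left ideals and the spanning theorem

Let $\mathfrak O$ be a maximal order of $B$. The residue field of $\mathfrak O_l$ is $\mathbb F_{l^2}$. Let $\chi$ be a character of $\mathbb F_{l^2}^\times$ with $\chi\ne\chi^l$. We view it as a function on $\mathfrak O_l$ which vanishes on non-units. Let $e_r$ ($r\in\mathbb F_l^\times$) be the standard basis of $\mathbb C^{l-1}$.

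Under the Weil representation of $(\mathbb F_{l^2},\mathrm n/l)$, the function $x\mapsto\chi(x)e_{\mathrm n(x)}$ transforms by a representation $\rho_\chi$ of dimension $l-1$. This is the restriction to $\mathrm{SL}(2,\mathbb F_l)$ of the cuspidal representation of $\mathrm{GL}(2,\mathbb F_l)$ attached to $\chi$ [Bu, §4.1].

For a left $\mathfrak O$-ideal $I$ choose $c_0\in I$ with $\mathrm n(c_0)/\mathrm n(I)\equiv1 \bmod l$. For a homogeneous spherical polynomial $P$ of degree $\nu$ on $B$ put
$$\theta_\chi(\tau;I,P)=\sum_{c\in I}\chi(cc_0^{-1})\,P(c)\,q^{\mathrm n(c)/l\mathrm n(I)}\,e_{\mathrm n(c)/\mathrm n(I)} .$$
These series lie in $M_k(\rho_\chi)$ by [E-S, §3]. Let $\Theta_k(\mathfrak O,\chi)$ be their span.

In [E-S] one has $l\equiv-1\bmod3$, the character $\chi$ is cubic, and $\rho_l=\rho_\chi=\rho_{\bar\chi}$. The order used there is
$$\mathfrak O_{ES}=\mathfrak o+\mathfrak p u\quad(l\equiv3\bmod 4),\qquad \mathfrak O_{ES}=\mathfrak o+\mathfrak p\tfrac{1+u}2\quad(l\equiv1\bmod4).$$
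Here $\mathfrak o$ is the ring of integers of $\mathbb Q(\sqrt{-l})$, $\mathfrak p$ is a prime above 3, and $u$ anticommutes with $\sqrt{-l}$ and has square $-1/3$.

The series of [E-S] are $\theta=\theta_\chi+\theta_{\bar\chi}$. We allow all choices of $c_0$. A suitable change of $c_0$ multiplies the two summands by different cube roots of unity, so these series span $\Theta_k(\mathfrak O_{ES},\chi)+\Theta_k(\mathfrak O_{ES},\bar\chi)$.

**Theorem (Spanning theorem).** *(1) For each odd prime $l$ there is a number $k_0(l)$ with*
$$k_0(l)\le 2+12000\,(l\log l)^2\qquad\text{and}\qquad k_0(l)=O_\varepsilon(l^{3/2+\varepsilon}),$$
*such that $\Theta_k(\mathfrak O,\chi)=M_k(\rho_\chi)$ for all $k\ge k_0(l)$, all maximal orders $\mathfrak O$ and all $\chi\neq\chi^l$.*

*(2) For $l=5,11,17,23$ and every $k$, the series $\theta(\tau;I,P)$ of the left ideals of $\mathfrak O_{ES}$ span $M_k(\rho_l)$.*

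*(3) For $l\equiv5$ or $29\bmod36$ and $k=2$ all these series vanish, whereas $\dim M_2(\rho_l)=(l-5)/12$.*

Part (1) extends the theta formulas for conformal characters to all $l$.

**Corollary.** *Let $\xi$ be holomorphic on the upper half plane, of at most exponential growth at $i\infty$. Suppose that $\eta^{2k}\xi$ transforms under $\rho_\chi$ with weight $k$. Then for any maximal order and all large integers $j$,*
$$\xi=\eta^{-2k-24j}\sum_I\theta_\chi(\tau;I,P_I),$$
*where $I$ runs through representatives of its left ideal classes and the $P_I$ are suitable spherical polynomials.*

Indeed, $\eta^{2k+24j}\xi\in M_{k+12j}(\rho_\chi)$ for large $j$.

## 3. Reduction to the zeros of quaternionic eigenforms

This section adapts the classical theory of Brandt matrices [Ei, G].

Let $\mathcal P$ be the space of binary forms of degree $\nu$, on which $\mathrm{GL}(2)$ acts by $(gf)(v)=f(g^{-1}v)$. A splitting of $B\otimes\mathbb C$ makes $\mathcal P$ and its dual $\mathcal V=\mathrm{Sym}^\nu\mathbb C^2$ into $B^\times$-modules. Let $\mathcal A$ be the space of all $\phi:\hat B^\times\to\mathcal V$ with
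$$\phi(bg\kappa)=\chi(\kappa)^{-1}\,b\,\phi(g)\qquad(b\in B^\times,\ \kappa\in\hat{\mathfrak O}^\times),$$
where $\chi$ is evaluated on the $l$-component. For $l\nmid n$ put
$$T_n\phi(g)=\sum_h\chi(h)\phi(gh).$$
Here $h$ runs, modulo $\hat{\mathfrak O}^\times$ on the right, through the elements of $\hat{\mathfrak O}$ with norm in $n\hat{\mathbb Z}^\times$. An *eigenform* is a nonzero $\phi$ with $T_n\phi=\lambda_\phi(n)\phi$ for all such $n$.

The elements of the finite set $B^\times\backslash\hat B^\times/\hat{\mathfrak O}^\times$ are called *classes*. Each has a representative $g$ with $g_l=1$, and whether $\phi(g)=0$ depends only on the class of $g$. Put $\mathfrak O_g=B\cap g\hat{\mathfrak O}g^{-1}$ and $w_g=|\mathfrak O_g^\times|/2$. The sum of $1/w_g$ over the classes is $(l-1)/12$, and $w_g\le3$ for $l\ge5$.

**Proposition (Description of the span).** *The space $\mathcal A$ has a basis of eigenforms $\phi$, and the series*
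$$\vartheta_\phi=\sum_{l\nmid n}\lambda_\phi(n)q^{n/l}e_n$$
*form a basis of $M_k(\rho_\chi)$. If $g_l=1$, then $\Theta_k(\mathfrak O_g,\chi)$ is spanned by the $\vartheta_\phi$ with $\phi(g)\ne0$.*

*Proof.* We use the correspondence of [J-L], described at $l$ in [B-H, §56]. It is a bijection between the following two sets, all representations being unramified at the primes other than $l$:

- automorphic representations of $B^\times$ of type $\mathcal V$ at infinity which contain the character $\chi^{-1}$ of $\mathfrak O_l^\times$;
- cuspidal representations of $\mathrm{GL}(2)$ of weight $k$ which contain at $l$ the cuspidal representation of $\mathrm{GL}(2,\mathbb F_l)$ attached to $\chi^{-1}$.

Since $\chi\ne\chi^l$, these types occur with multiplicity one. So the first set indexes a basis of eigenforms of $\mathcal A$. By strong approximation the second indexes a basis of the cusp forms in $M_k(\rho_\chi)$. All forms in that space are cuspidal, as $\rho_\chi\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ has no eigenvalue 1. Hence $\dim\mathcal A=\dim M_k(\rho_\chi)$. By strong multiplicity one the $\lambda_\phi$ are distinct characters of the algebra spanned by the $T_n$, so the $\vartheta_\phi$ are linearly independent.

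For $y\in\hat B^\times$ with $y_l=1$ and $v\in\mathcal V$, put $\psi(g)=\sum_b\chi(g^{-1}by)\,bv$, summed over the $b\in B^\times$ with $g^{-1}by\in\hat{\mathfrak O}^\times$. These functions span $\mathcal A$. Let $g_l=1$ and $I=B\cap g\hat{\mathfrak O}y^{-1}$. Unfolding the definition gives
$$T_n\psi(g)=\sum_{b\in I,\ \mathrm n(b)=n\,\mathrm n(I)}\chi(b)\,bv .$$
Thus, for $f\in\mathcal P$,
$$\sum_{l\nmid n}\langle T_n\psi(g),f\rangle\,q^{n/l}e_n=\chi(c_0)\,\theta_\chi(\tau;I,P),\qquad P(b)=\langle bv,f\rangle .$$
These $P$ span the spherical polynomials of degree $\nu$, and the $I$ represent all left ideal classes of $\mathfrak O_g$. The span of the series of $I$ depends only on its class. Therefore $\Theta_k(\mathfrak O_g,\chi)$ is spanned by the left hand sides, with $\psi$ running through any basis of $\mathcal A$. An eigenform $\phi$ yields $\langle\phi(g),f\rangle\vartheta_\phi$. This proves the last assertion, and by varying $g$ it shows that $\vartheta_\phi\in M_k(\rho_\chi)$. □

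In particular, the theta series of all maximal orders together always span $M_k(\rho_\chi)$.

## 4. Non-vanishing of eigenforms of large weight

Part (1) of the spanning theorem follows from the next result, in which $\chi$ may be any character of $\mathbb F_{l^2}^\times$.

**Theorem (Non-vanishing).** *If an eigenform in $\mathcal A$ has a zero, then $\nu<12000\,(l\log l)^2$ and $\nu=O_\varepsilon(l^{3/2+\varepsilon})$.*

The main step is local. Let $G=\mathrm{GL}(2,\mathbb Q_5)$, $K=\mathrm{GL}(2,\mathbb Z_5)$, and
$$N_b=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad \bar N_c=\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad D_a=\begin{pmatrix}a&0\\0&1\end{pmatrix},\qquad F=D_5 .$$
Let $E$ be a finite extension of $\mathbb Q_5$, with integers $\mathcal O$, uniformizer $\varpi$ and residue field $\mathbb F$. Take $\mathcal P$ with coefficients in $E$.

Let $\Sigma$ be a smooth representation of $G$ over $E$, generated by a $K$-fixed vector $\phi\ne0$. Assume that the scalar matrix 5 acts by a constant $\delta/5$, and that for some $a\in E$
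$$\sum_{i=0}^4N_iF\phi+\frac\delta5F^{-1}\phi=a\phi .\tag{1}$$
Assume also that $U=\Sigma\otimes\mathcal P$ has a $G$-invariant norm with values in $|E|$. This forces $|\delta|=|5|^{\nu+1}$. Let $L$ be the unit ball, so that $L/\varpi L$ is a smooth representation of $G$. Let $W\subset L/\varpi L$ be the image of $L\cap(\phi\otimes\mathcal P)$. It has dimension $\nu+1$ and is stable under $K$ and the centre.

**Proposition (Distant translates).** *If $n\ge1$ and $\nu\ge168\cdot5^n$, there is a nonzero $v\in L/\varpi L$ with $F^nv\in W$ and $\bar N_cv=v$ for all $c\in25\mathbb Z_5$.*

This is proved in the appendix to this section. For the exponent $3/2$ we need one more fact.

**Lemma (Large support).** *Let $v\ne0$ be a function on $B^\times\backslash\hat B^\times$ with values in a field. Suppose that, for each prime $r\ne5,l$, it is right invariant under $\mathfrak O_r^\times$ and is an eigenfunction of $T_r$ and of the centre of $B_r^\times$. Then the set $S$ of classes on which $v$ is not identically zero satisfies $|S|\gg_\varepsilon l^{1/2-\varepsilon}$.*

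*Proof.* We may assume that $l$ is large. Fix $g$ with $v(g)\ne0$ and put $R=l^{1/4}$. For a prime $r\le R$, $r\ne5$, the elements $gh$ ($h\in B_r^\times$), taken modulo $\hat{\mathbb Q}^\times\hat{\mathfrak O}^\times$, form a tree with root $g$ and $r+1$ branches at the root.

The eigenvalue equation at a neighbour of the root shows that every branch contains a vertex at distance 1 or 2 from the root where $v\ne0$. Choose one in each branch, for each $r$. For some $e\in\{1,2\}$, the set $\mathcal Y$ of chosen vertices at distance $e$ satisfies $R^2/\log R\ll|\mathcal Y|\ll R^2$. At least $|\mathcal Y|^2/|S|$ ordered pairs in $\mathcal Y$ have equal class. It suffices to bound the number of these pairs by $O(R^2l^\varepsilon)$.

Write such a pair as $gh,gh'$, with $h,h'$ integral of norms $r^e,r'^e$ up to units. Choose $b\in B^\times$ with $bgh\hat{\mathfrak O}^\times=gh'\hat{\mathfrak O}^\times$. Then $\alpha=r^eb$ lies in $\mathfrak O_g$ and has norm $(rr')^e$.

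At most $6|\mathcal Y|$ pairs have $b\in\mathfrak O_g^\times$. For the others, the $r$-component of $b^{-1}$ moves the root into the branch of $gh$. Indeed, the image of the root is $gh$ if $r\ne r'$. If $r=r'$, it is a vertex other than the root at distance $e$ from $gh$. Since we chose only one vertex per branch, $\alpha$ and $r$ determine the pair. Moreover $\alpha_0=2\alpha-\mathrm{tr}\,\alpha$ is nonzero.

On the elements of trace zero in $\mathfrak O_g$ the norm form has rank one modulo $l$. So the Gram determinant of any $j$ of them is divisible by $l^{j-1}$. By successive minima, the number of those of norm at most $4X^2$ is
$$\ll X+X^2l^{-1/2}+X^3l^{-1}\ll X\qquad(1\le X\le\sqrt l).$$
For $e=1$ this leaves $O(R)$ choices for $\alpha_0$, and there are $O(R)$ for the trace. For $e=2$ it leaves $O(R^2)$ choices for $\alpha_0$. The factorization $\mathrm n(\alpha_0)=(2rr'-\mathrm{tr}\,\alpha)(2rr'+\mathrm{tr}\,\alpha)$ then leaves $O(l^\varepsilon)$ for the trace. □

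*Proof of the theorem.* For $l\le7$ there is only one class, so let $l\ge11$. Suppose that the eigenform $\phi$ vanishes on the class $x$.

Identify $\mathbb C$ with $\bar{\mathbb Q}_5$ and $\mathfrak O_5$ with $M_2(\mathbb Z_5)$, and use the resulting splitting of $B$. Then $\phi$ and $\chi$ are defined over some $E$. Let $\Sigma$ be spanned by the right translates of $\phi$ under $G=B_5^\times$. Equation (1) is the eigenvalue equation for $T_5$.

Sending $\psi\otimes f$ to the function $g\mapsto\langle\psi(g),g_5f\rangle$ defines a $G$-map from $U$ to the continuous $E$-valued functions on the compact space $B^\times\backslash\hat B^\times$. It is injective, because every open subgroup of $G$ spans $\mathrm{End}(\mathcal P)$. Give $U$ the supremum norm. Then $L/\varpi L$ is a space of $\mathbb F$-valued functions, and those in $W$ vanish on $x$.

Let $m\ge1$ satisfy $168\cdot5^{m+2}\le\nu$, and take $v$ as in the proposition with $n=m+2$. For $c\in25\mathbb Z_5$ we have $v(g)=(F^nv)(g\bar N_cF^{-n})$. So if $v(g)\ne0$, none of the points $g\bar N_cF^{-n}$ lies in $x$. In the tree at 5, these points are the $5^m$ vertices at distance $m$ from $gF^{-2}$ and $m+1$ from $gF^{-1}$. With the ordinary Hecke operators on functions of classes, this says
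$$T_{5^m}1_x(gF^{-2})-T_{5^{m-1}}1_x(gF^{-1})=0 .$$

Use the norm $\|f\|^2=\sum_y|f(y)|^2/w_y$, and write $1_x=12/(w_x(l-1))+f_0$. Then $f_0$ is orthogonal to the constants and $\|f_0\|^2\le1/w_x$. We obtain
$$\frac{12\cdot5^m}{w_x(l-1)}\le|T_{5^m}f_0(gF^{-2})|+|T_{5^{m-1}}f_0(gF^{-1})|\qquad\text{whenever }v(g)\ne0.\tag{2}$$
The Ramanujan bound in weight 2 (see [P2]) gives $\|T_{5^j}f_0\|\le(j+1)5^{j/2}\|f_0\|$. Since all $w_y\le3$, inequality (2) implies $5^{m/2}\le\frac14(1+5^{-1/2})(m+1)l$. Hence
$$5^m<(m+1)^2l^2/7 .\tag{3}$$

Now let $m$ be the least positive integer violating (3). Then $5^m<5m^2l^2/7$. If $m>2\log l$, we would have $m\ge5$ and $(5/\mathrm e)^m<5m^2/7$, which is false. So $m\le2\log l$, and
$$\nu<168\cdot5^{m+2}<12000\,(l\log l)^2 .$$

For the second bound, take $m$ maximal with $168\cdot5^{m+2}\le\nu$; we may assume $m\geq 1$. The function $v$ satisfies the hypotheses of the lemma. In each class of $S$ pick a $g$ with $v(g)\neq0$, square (2), and add. A given class occurs at most 30 times as that of $gF^{-2}$, and at most 6 times as that of $gF^{-1}$. Thus $|S|\,5^m\ll(m+1)^2l^2$, and the lemma gives $\nu\ll_\varepsilon l^{3/2+\varepsilon}$. □

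**Appendix.** We prove the proposition on distant translates by means of three lemmas. Put $t=N_1-1$ and
$$M=\sum_{j\ge0,\ b\in\mathbb Z_5}N_bF^jW .$$

**Lemma (Rank two).** *As an $\mathbb F[[t]]$-module, $M$ is the direct sum of a finite module and at most two copies of $\mathbb F((t))/\mathbb F[[t]]$.*

*Proof.* Let $L^+$ be the unit ball of $\sum N_bF^j(\phi\otimes\mathcal P)$, and $\mathcal D=\mathrm{Hom}_{\mathcal O}(L^+,\mathcal O)$. This is a module over $\Lambda=\mathcal O[[t]]$ without $\varpi$-torsion. The $\mathcal O$-module $L^+$ is free, being a countable increasing union of saturated submodules of finite rank. So the dual of $M$ is a quotient of $\mathcal D/\varpi\mathcal D$. It suffices to show that $\mathcal D$ is finitely generated of rank at most two over $\Lambda$; localizing at $\varpi$ then gives the same rank for $\mathcal D/\varpi\mathcal D$.

Put $d=\nu+1$, $\Omega_j=(1+t)^{5^j}-1$ and $\Psi_j=\Omega_j/\Omega_{j-1}$. View $\mathcal P$ as the polynomials of degree less than $d$, with $N_bf(x)=f(x-b)$ and $Ff(x)=f(x/5)$. Let $\mathcal L_j$ be the space of functions $f$ on $\mathbb Z_5$ which agree with some $f_b\in\mathcal P$ on each coset $b+5^j\mathbb Z_5$. Define
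$$\iota_jf=\sum_{b\bmod5^j}N_bF^j\phi\otimes f_b=\sum_{b\bmod 5^j}N_bF^j\bigl(\phi\otimes f_b(b+5^jx)\bigr).$$
This map commutes with translations. After scaling $\phi$, we have $\|\iota_jf\|\le\sup|f|$ for all $j$ and $f$.

Identify $\Lambda$ with the $\mathcal O$-valued measures on $\mathbb Z_5$. The annihilator of $\mathcal L_j$ is $\Omega_j^d\Lambda$. Thus, for $\lambda\in\mathcal D$, the functional $\lambda\circ\iota_j$ extends to some $\mu_j\in\Lambda$, unique modulo $\Omega_j^d$. These residue classes determine $\lambda$.

For $j\ge1$ and $f\in\mathcal L_j$, equation (1) gives
$$\iota_{j+1}f+\tfrac\delta5\,\iota_{j-1}(\sigma f)=a\,\iota_jf,$$
where $\sigma:\mathcal L_j\to\mathcal L_{j-1}$ adds the five polynomials belonging to a coset modulo $5^{j-1}$. On $\mathcal L_{j-1}$ the map $\sigma$ is multiplication by 5. It vanishes on the kernel of $\Psi_j^d$, since it commutes with translations. Hence
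$$\mu_{j+1}\equiv a\mu_j-\delta\mu_{j-1}\bmod\Omega_{j-1}^d,\qquad \mu_{j+1}\equiv a\mu_j\bmod\Psi_j^d .\tag{4}$$

Suppose first that $|a|\ge1$. Then $X^2-aX+\delta$ has roots $\alpha,\beta\in E$ with $|\alpha|\ge1>|\beta|$. By (4) there is a unique $\mu\in\Lambda$ with $\mu\equiv\alpha^{-j}(\mu_{j+1}-\beta\mu_j)\bmod\Omega_j^d$ for all $j$. If $\mu=0$, then for $j\ge1$ we get $\mu_j\equiv\beta\mu_{j-1}\bmod\Omega_{j-1}^d$ and, by (4), $\mu_j\equiv0\bmod\Psi_j^d$. By induction on $j$, the map $\lambda\mapsto(\mu,\mu_0)$ embeds $\mathcal D$ in $\Lambda\oplus\Lambda/t^d\Lambda$. This settles the case.

Now let $|a|<1$. Put $C=\left(\begin{smallmatrix}a&-\delta\\1&0\end{smallmatrix}\right)$ and $\mathbf m_j=(\mu_{j+1},\mu_j)^{\mathsf T}$. Both eigenvalues of $C$ have absolute value less than 1, hence greater than $|5|^d$. So $5^{di}C^{-i}\to0$.

Let $|\cdot|_j$ be the Gauss norm of radius $|5|^{1/(4\cdot5^j)}$. It satisfies $|\Omega_i|_j\le|5|^{i-j}$ for $i\ge j$. By (4), $\mathbf m_{i+1}-C\mathbf m_i=\Omega_i^d\mathbf k_i$ with $\mathbf k_i\in\Lambda^2$. Therefore $\mathbf m(\lambda)=\lim C^{-i}\mathbf m_i$ converges on the open unit disc, independently of the choice of the $\mu_i$, and
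$$C^j\mathbf m(\lambda)=\mathbf m_j+\sum_{i\ge j}C^{j-i-1}\Omega_i^d\,\mathbf k_i .$$
So $\lambda\mapsto\mathbf m(\lambda)$ is $\Lambda$-linear and injective, and $|C^j\mathbf m(\lambda)|_j$ is bounded independently of $j$ and $\lambda$. It follows that
$$|\det(\mathbf m(\lambda),\mathbf m(\lambda'))|_j=O(|5|^{-dj}).$$

By the second congruence in (4), this determinant is divisible by every $\Psi_j^d$, hence by $(\log(1+t)/t)^d$. The term $t^{5^j}/5^j$ of the logarithm shows that $|\log(1+t)/t|_j\ge|5|^{1-j}$. So the quotient $[\lambda,\lambda']$ is uniformly bounded on the disc. It lies in $\varpi^{-e}\Lambda$ for a fixed $e$.

At $t=0$ the entries of $\mathbf m(\lambda)$ are the values of $\lambda$ on $(a\phi-\frac\delta5F^{-1}\phi)\otimes1$ and $\phi\otimes1$. These two vectors are independent. Otherwise $\phi\otimes1$ and $\phi\otimes x$ would be eigenvectors of the isometry $F$ with eigenvalues of ratio 5. Hence $[\lambda_1,\lambda_2]\ne0$ for some $\lambda_1,\lambda_2$. The map $\lambda\mapsto([\lambda,\lambda_1],[\lambda,\lambda_2])$ then embeds $\mathcal D$ in $\varpi^{-e}\Lambda^2$. □

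Let $M^\circ=\bigcap_it^iM$. This is both the largest $t$-divisible submodule of $M$ and the smallest submodule of finite codimension. On each of its finite-dimensional subquotients $t$ has at most two Jordan blocks.

Put $H=FM^\circ$ and $w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Let $J$ and $\bar J=FJF^{-1}$ be the subgroups of $K$ which are upper and lower triangular modulo 5, respectively. The cosets in $K/\bar J$ are represented by $N_0,\dots,N_4,w$.

**Lemma (Stability).** *The space $M^\circ$ is $J$-stable and equals $\sum_{i=0}^4N_iH$. The space $\pi=\sum_{\kappa\in K/\bar J}\kappa H$ satisfies $\dim(W\cap\pi)\ge\nu/2$.*

*Proof.* The space $gW$ depends only on the vertex $g$ of the tree of $G$. The vertices $N_bF^j$ form one of the two halves left on removing the edge $\{1,F^{-1}\}$. Since $J$ fixes that edge, $M$ is $J$-stable. By its minimality, $M^\circ$ is stable under the upper triangular matrices in $K$. It remains to treat $\bar N_c$ for $c\in5\mathbb Z_5$.

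Let $\lambda$ be a linear form on $M/M^\circ$. For some $i$ it is fixed by all upper triangular matrices congruent to 1 modulo $5^i$. For $v\in M$ put $f_v(c)=\lambda(\bar N_cv)$. The $f_v$ form a translation invariant space $\mathcal F$ of locally constant functions $5\mathbb Z_5\to\mathbb F$. The dual of the space of all such functions is a power series ring in one variable, so $\mathcal F$ is either finite-dimensional or the whole space. We have
$$\bar N_cN_b=\begin{pmatrix}(1+bc)^{-1}&b\\0&1+bc\end{pmatrix}\bar N_{c/(1+bc)},$$
and so $f_{N_bv}(c)=f_v(c/(1+bc))$ for $b\in5^i\mathbb Z_5$.

By the preceding lemma, $N_{5^i}$ has a finite-dimensional fixed space on the quotient $\mathcal F$ of $M$. But the substitution above fixes the characteristic function of every $5^j\mathbb Z_5$. Hence $\mathcal F$ is finite-dimensional, and the divisible module $M^\circ$ maps to zero in it. As $\lambda$ was arbitrary, $\bar N_cM^\circ\subset M^\circ$.

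Since $t^5F=Ft$, we have $H=t^5H\subset M^\circ$. The $t$-stable space $\sum N_iH$ has finite codimension in $M=W+\sum N_iFM$. So it equals $M^\circ$.

Put $s=wF$, so that $s^2=5$. Then $\pi=M^\circ+sM^\circ$ is stable under $K$ and $s$, hence under $G$. It has finite codimension in $M+sM$, which is the $G$-span of $W$. The group $\mathrm{SL}(2,\mathbb Q_5)$ acts trivially on any finite-dimensional smooth representation. So $(g-1)W\subset\pi$ for $g=\mathrm{diag}(\zeta,\zeta^{-1})$ with $\zeta^2=-1$. This element has order 4, and its eigenvalues on $W$ are $\zeta^{\nu-2j}$ ($0\le j\le\nu$). At least $\nu/2$ of them differ from 1. □

Let $\mathcal B=\{N_bD_a: b\in\mathbb Z_5,\ a\in\mathbb Z_5^\times\}$.

**Lemma (Separation of branches).** *If $X\subset\pi$ is finite-dimensional and $K$-stable, then $\dim(X\cap H)\ge\frac16\dim X-56$. If $X\subset M^\circ$ is finite-dimensional and $\mathcal B$-stable, then $\dim(X\cap H)\ge\frac15\dim X-56$.*

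*Proof.* Let $\mathcal G$ be $K$ or $\mathcal B$, and induce $H$ from $\mathcal G\cap\bar J$ to $\mathcal G$. The result is a direct sum $\bigoplus\kappa\otimes H$ of six or five terms, which maps onto $\pi$ or $M^\circ$. Choose a finite-dimensional $\mathcal G$-stable subspace $Y$ of it with image $X$.

Let $Y_0=Y\cap H$, let $Y_1$ be the projection of $Y$ to $H$, and put $Q=Y_1/Y_0$. Then $Y_0\subset X\cap H$ and $Y\subset\bigoplus\kappa\otimes Y_1$. So it is enough to show that $\dim Q\le56$.

The operators $z=N_5-1$ and $\gamma=D_6$ preserve each summand. The image of $Y$ in $\bigoplus\kappa\otimes Q$ projects onto $Q$ and meets $Q$ trivially. Consequently:

$(*)$ *A polynomial in $z,\gamma$ which kills $\kappa\otimes Q$ for all $\kappa\ne1$ also kills $Q$.*

Let $m$ be the nilpotency index of $z$ on $Q$. There are at most two Jordan blocks, so $\dim Q\le2m$. Assume that $m\ge29$.

Filter $Q$ by the spaces $z^jQ$. For $\zeta^4=1$, conjugation by $D_\zeta$ sends $z$ to $\zeta z$ plus higher powers of $z$. So each character of this group of order 4 occurs at most twice in $z^jQ/z^{j+4}Q$. The operator $\gamma$ is unipotent and commutes with the $D_\zeta$. Hence $(\gamma-1)^2$ raises the filtration by at least 4, and $\gamma^5-1=(\gamma-1)^5$ raises it by at least 8.

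Since $6^5=1+25\cdot311$, we have $N_{-i}\gamma^5N_i=(1+z^5)^{311i}\gamma^5$. Thus $\gamma^5-1$ acts on $N_i\otimes Q$ as $iz^5$, up to an operator raising the filtration by at least 8. It follows that
$$Z=z^{m-21}\prod_{i=1}^4(\gamma^5-1-iz^5)$$
kills $N_i\otimes Q$ for $1\le i\le4$, and acts on $Q$ as $-z^{m-1}\ne0$.

If $\mathcal G=K$, there is also the summand $w\otimes Q$. The elements $N_1$ and $\gamma$ act on it through a finite 5-group. Since $z=(N_1-1)^5$, the operator $Z$ lies in the $5(m-17)$-th power of the augmentation ideal. As $5(m-17)\ge2m\ge\dim Q$, it kills this summand too. This contradicts $(*)$, so $m\le28$. □

*Proof of the proposition.* The spaces $W_j=\{v\in M^\circ:F^jv\in W\}$ are $\mathcal B$-stable. They satisfy $FW_1=W\cap H$ and $FW_{j+1}=W_j\cap H$. The last two lemmas give
$$\dim W_1\ge\frac\nu{12}-56,\qquad \dim W_{j+1}+70\ge\frac15(\dim W_j+70).$$
Hence $\dim W_n+70>\nu/(12\cdot5^{n-1})\ge70$, and $W_n\ne0$.

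Choose $v\ne0$ in $W_n$ fixed by the pro-5 group of all $N_bD_a\in\mathcal B$ with $a\equiv1\bmod5$. Scalars congruent to 1 act trivially. So $N_1\bar N_cv=\bar N_{c/(1+c)}v$ for $c\in5\mathbb Z_5$.

The span $R\subset M^\circ$ of these vectors is therefore $t$-stable. It is cyclic for the nilpotent operator $\bar t=\bar N_5-1$. Since $c/(1+c)\equiv c\bmod25$, we have $tR\subset\bar t^{\,5}R$. Thus $\dim R/\bar t^{\,5}R\le\dim R/tR\le2$, which forces $\dim R\le2$. Hence $(\bar N_{25}-1)v=\bar t^{\,5}v=0$. □

## 5. The primes of the five special models, and counterexamples

Let $\mathfrak O=\mathfrak O_{ES}$, let $\chi$ be cubic, and put $\omega=(-1+3u)/2$, a cube root of unity. It lies in $\mathfrak O$ if $l\equiv1\bmod4$. If $l\equiv3\bmod4$, then $2\omega\in\mathfrak O$ but $\omega\notin\mathfrak O$. We have $\chi(\omega)=1$ exactly when $l\equiv-1\bmod9$. Note also that
$$b\,\phi(g)=\chi(b)^{-1}\phi(g)\qquad(\phi\in\mathcal A,\ g_l=1,\ b\in\mathfrak O_g^\times).\tag{5}$$

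*Proof of part (3) of the spanning theorem.* Here $\omega\in\mathfrak O$, $\chi(\omega)\ne1$ and $\mathcal V=\mathbb C$. By (5) every $\phi$ vanishes at 1, so $\Theta_2(\mathfrak O,\chi)=0$, and likewise for $\bar\chi$. Since $l\equiv5\bmod12$, there are $(l-5)/12$ other classes, all with unit group $\{\pm1\}$ [G, §1]. Each contributes one dimension to $\mathcal A$. □

*Proof of part (2).* We may assume that $\nu$ is even, since otherwise $\mathcal A=0$. Suppose that an eigenform satisfies $\phi(1)=0$. This is impossible for $l=5$, where there is one class. For the other three primes a class is determined by its number $w_g$, and Table 1 records the well-known Brandt matrices for the prime 2.

Table 1: Classes of the three neighbours in the tree at 2

| $l$ | $w_g=3$ | $w_g=2$ | $w_g=1$ |
|---|---|---|---|
| 11 | 2, 2, 2 | 2, 3, 3 | – |
| 17 | 1, 1, 1 | – | 1, 1, 3 |
| 23 | 1, 1, 1 | 1, 1, 2 | 1, 2, 3 |

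*The cases $l=11,23$.* As $2\omega\in\mathfrak O$ and $\omega\notin\mathfrak O$, we have $\omega\in\mathfrak O_g$ for a neighbour $g$ of 1. So $w_1=2$ for $l=11$, and $w_1=1$ for $l=23$.

Consider the equation $T_2\phi(1)=0$. For $l=11$ it makes $\phi(g)$ proportional to $\mathbf i\phi(g)$, where $\mathbf i\in\mathfrak O^\times$ has order 4. For $l=23$ it makes $\phi(g)$ proportional to the value at the neighbour which has a unit $\mathbf i$ of order 4. The factors are nonzero, so $\phi\ne0$ implies $\phi(g)\ne0$. In both cases (5) shows that $\phi(g)$ is a common eigenvector of $\omega$ and $\mathbf i$.

These two elements generate an infinite group, since no maximal order contains both. Its image in $\mathrm{SO}(3)$ does not lie in a conjugate of $\mathrm O(2)$, where elements of orders 3 and 2 generate a finite group. So the image is dense, which forces $\nu=0$. But then (5) contradicts $\chi(\omega)\ne1$.

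*The case $l=17$.* Here $\omega\in\mathfrak O$ and $\chi(\omega)=1$. The neighbours of 1 are $g,\omega g,\omega^2g$. The vector $f=\phi(g)$ is nonzero, and $T_2\phi(1)=0$ reads
$$f+\omega f+\omega^2f=0.\tag{6}$$
By Table 1, the order $\mathfrak O_g$ has four elements of norm 2. Since 17 splits in $\mathbb Q(\sqrt{-1})$ and $\mathbb Q(\sqrt{-2})$, they are $\pm\alpha,\pm\bar\alpha$ with $\alpha^2-\alpha+2=0$. Modulo 17 the trace of $\alpha^{16}=\bar\alpha/\alpha$ is 7, so this is not a sixth root of unity. Hence $\chi(\alpha)$ is a primitive cube root of unity.

The equation for $T_2$ at $g$ says that $f$ is an eigenvector of $\chi(\alpha)\alpha+\chi(\bar\alpha)\bar\alpha$ acting on $\mathcal V$. The eigenvalues of this operator are $2\,\mathrm{Re}(\chi(\alpha)\alpha^a\bar\alpha^b)$ with $a+b=\nu$. They are distinct, because $\alpha/\bar\alpha$ is not a root of unity and $\chi(\alpha)\notin\mathbb Q(\sqrt{-7})$. So we may take $f=X^aY^b$ with $a\ge b$, where $X,Y\in\mathbb C^2$ are eigenvectors of $\alpha$.

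The rotations $\omega$ and $\alpha$ have different axes. Hence the three binary forms in (6) are pairwise coprime, with at most six zeros in all. The Mason–Stothers theorem gives $\nu\le6-2=4$.

In an orthonormal eigenbasis $x,y$ of $\omega$, write $X=x+sy$ and $Y=y-\bar sx$, and put $T=|s|^2>0$. By (6), the coefficient of $(xy)^{\nu/2}$ in $f$ vanishes. This is impossible for $b=0$. For $(a,b)=(1,1)$ or $(3,1)$ it means $T=1$, and for $(2,2)$ it means $T^2-4T+1=0$.

Let $r\in\mathbb Q$ be the trace of $(2\omega+1)(2\alpha-1)$. Computing in the basis $x,y$ gives $r^2=84\,(1-T)^2/(1+T)^2$. The two alternatives yield $r=0$ and $r^2=28$. The second is absurd. The first would give $B=(-3,-7)_{\mathbb Q}$, which is split at 17. □

## 6. Comparison to other results on the basis problem

The solutions of the basis problem by Eichler [Ei], by Hijikata, Pizer and Shemanske [H-P-S], and by Martin [Ma] use all entries of the Brandt matrices, so the left order varies. The proposition of §3 is of this classical kind. For vector valued forms, Müller [Mü] proved that the theta series of a whole genus span the cusp forms if the rank is even and greater than 6 and the lattices split a hyperbolic plane at every prime. Our lattices have rank 4 and are anisotropic at $l$, and we use only one row of the Brandt matrix.

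For a single row, the closest results we know are in weight 2. Pizer [P1] determined the primes for which Hecke's conjecture holds, and Martin and Wiebe [M-W] studied the zeros of eigenforms. Our non-vanishing theorem allows $\chi=1$. Together with Eichler's theorem it shows that Hecke's assertion becomes true in large weight: for even $k\ge4$ beyond the bounds of that theorem, the series $\sum_{c\in I}P(c)q^{\mathrm n(c)/\mathrm n(I)}$ of the left ideals of any one maximal order span the newforms of level $l$.

Several tools in §4 come from elsewhere.

- The rank two lemma is a weak, elementary form of the description of unitary completions by Berger and Breuil [B-B]. Its proof uses the distributions of Amice–Vélu and Višik, and division by a logarithm as in the work of Perrin-Riou and Pollack [Po].
- The study of $\mathbb F[[t]]$-modules such as $M$ is due to Colmez [C] and Emerton. Restrictions to compact subgroups are studied by Morra and by Dotto [D].
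- Vatsal [V] earlier combined equidistribution with congruences to prove non-vanishing.
- The count of quaternions of square norm follows Harcos and Templier [H-T]. The unique neighbour argument preceding it is familiar from expander codes.

For $l\ge29$ and $k<k_0(l)$ we have decided the question of [E-S] only in the cases of part (3). We know no counterexample to it with $k\ge4$, and we do not claim that the exponent $3/2$ is best possible.
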